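# Edge-disjoint paths and tree-cut width: a short proof by splitting off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian and Ordyniak proved that Edge Disjoint Paths is solvable in polynomial time on graphs of bounded tree-cut width. We give a short proof that achieves their running time without its cubic term. The cut condition lets us assemble the vertex set by pairwise merges so that every intermediate set has a small boundary, apart from the edges at a few vertices. A single recurrence, "take the union and split off edges", then solves the problem.

## 1. Introduction

An instance of Edge Disjoint Paths (EDP) consists of a graph $G=(V,E)$ and a set $P$ of pairs of distinct vertices. The question is whether the pairs can be joined by pairwise edge-disjoint paths. As in [5], $G$ is simple and connected. We write $n=|V|$ and $p=|P|\ge1$, and $k$ denotes the tree-cut width of $G$.

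**Known results.** EDP is NP-hard even on graphs with a vertex cover of size three [2]. Zhou, Tamura and Nishizeki [10] solved it in polynomial time when the *augmented graph*, which has an extra edge for each pair in $P$, has bounded treewidth. The main theorem of Ganian and Ordyniak [5] places no restriction on $P$. It states that EDP can be solved in time
$$O(n^3)+k^{O(k^2)}n^2+(kp)^{O(k^2)}n .$$
They also showed that EDP is W[1]-hard with parameter $k$. Later work gave fixed-parameter algorithms for more restrictive parameters: edge-cut width [1], slim tree-cut width [4], and the tree-cut width of the augmented graph [6]. These results do not cover the theorem of [5], and we know of no other proof of it. We prove it in the following form.

> **Theorem.** EDP can be solved in time $k^{O(k^2)}n^2+(kp)^{O(k^2)}n$.

**What is new.** The contribution is the proof. The proof in [5] (we refer to the arXiv version) uses:

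- a separate algorithm for a special case, Simple EDP, made of three dynamic programs;
- four-component records, with notions of validity, correspondence and simplification;
- two reduction rules, with fourteen cases in total, that clean up the instance and replace subtrees by gadgets;
- two imported lemmas on nice tree-cut decompositions [3].

Our proof consists of three short lemmas and one recurrence. A table entry is simply another EDP instance, and one minimality argument shows that the tables suffice. Subtrees attached by at most two edges are the main difficulty in [5]. We never classify or replace them, and only choose the order in which they are added. The only external result we use is the algorithm of [7] for finding a decomposition, which [5] also uses.

**Borrowed ideas.** Two ideas come from the treatment of Simple EDP in [5]: demands between vertices of degree two form paths and cycles, and edges between bag vertices need only be counted. Dynamic programming on the augmented graph goes back to [10]. Lemma 1 is a variant of the nice decompositions of [3], proved here directly. Splitting off is the classical operation studied by Lovász and Mader.

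## 2. Preliminaries

A *network* is a loopless multigraph on $V$ whose edges are coloured black or red. Networks with the same edge multiplicities in each colour are equal. We write $A+B$ for the union with multiplicities added, and $\emptyset$ for the edgeless network. The degree $\deg_A(v)$ counts edges of both colours.

A network is *solvable* if it has pairwise edge-disjoint black paths, one joining the ends of each red edge. Equivalently, its red edges can be covered by edge-disjoint cycles, each containing exactly one red edge. Here two parallel edges count as a cycle. Let $H$ be the network with black edges $E$ and red edges $P$. We must decide whether $H$ is solvable.

**Tree-cut width [9].** For $Z\subseteq V$, let $d(Z)$ be the number of edges of $G$ leaving $Z$. A *tree-cut decomposition* of $G$ is a tree $T$ with disjoint, possibly empty, *bags* $X_t$, $t\in V(T)$, whose union is $V$. Each component of $T-t$ defines a *branch at $t$*, namely the union of its bags.

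The *torso* at $t$ is obtained from $G$ by shrinking each branch at $t$ to one vertex, keeping parallel edges. To *suppress* a vertex of degree at most two is to delete it and, if it had two distinct neighbours, add an edge between them. The *3-center* at $t$ is the unique graph obtained from the torso by suppressing vertices outside $X_t$ for as long as possible. (As in [7], no loops are created. Keeping them could only increase the width.)

The decomposition has *width* at most $w$ if every branch $Z$ has $d(Z)\le w$ and every 3-center has at most $w$ vertices. In particular, $|X_t|\le w$ for all $t$. The *tree-cut width* of $G$ is the least width of a decomposition.

> **Fact** (Kim, Oum, Paul, Sau and Thilikos [7]). Given $G$ and $j$, one can in time $2^{O(j^2\log j)}n^2$ either find a tree-cut decomposition of width at most $2j$ or correctly report that $k>j$.

Run this algorithm for $j=1,2,\dots$ until it returns a decomposition, and put $w=2j+1$. This takes time $k^{O(k^2)}n^2$. The width is at most $w$, and $3\le w\le 3k$.

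Repeatedly delete leaves with empty bags and bypass degree-two nodes with empty bags. This does not increase the width, and afterwards

$$T\text{ has at most } n \text{ nodes of degree at most two, and hence at most } 2n \text{ nodes.}\tag{1}$$

Every edge of $G$ lies inside a bag or leaves a branch, so $|E|=O(wn)$. Thus $H$ and $T$ have size $O(M)$, where $M=wn+p$.

## 3. Choosing the order of merges

Call a branch $Z$ at $t$ *light* if $d(Z)\le2$ and every edge of $G$ leaving $Z$ ends in $X_t$. Otherwise call it *heavy*.

**Lemma 1.** *In time $O(nM)$ we can modify the decomposition, preserving (1) and width at most $w$, so that every node has at most $w$ heavy branches.*

*Proof.* Suppose $t$ has more than $w$ heavy branches, so that its degree in $T$ is at least four. Then some branch $Z$ at $t$ with $d(Z)\le2$ is joined by an edge of $G$ to another branch $Z'$ at $t$. Indeed, otherwise all heavy branches would have degree at least three in the torso. Suppressing the light branches would not change these degrees, so more than $w$ vertices would survive in the 3-center.

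Detach the subtrees of $Z$ and $Z'$ from $t$, and attach them to a new neighbour $t'$ of $t$ with an empty bag. The only new branches are $Z\cup Z'$ and its complement, and
$$d(Z\cup Z')\le d(Z)+d(Z')-2\le w .$$
The torso at $t'$ has three vertices. The new torso at $t$ is the old one with $Z$ suppressed, so it has the same 3-center. The branches at all other nodes are unchanged. Hence the width is still at most $w$.

Treat the nodes one at a time, repeating this step as needed. After a step both $t$ and $t'$ have degree at least three, so (1) is preserved. Each step adds a node, so there are at most $2n$ steps. Altogether we inspect $O(n)$ torsos, each in time $O(M)$. ∎

A *merge sequence* starts with the partition of $V$ into singletons and repeatedly replaces two parts by their union, until only $V$ remains. Call a set $S\subseteq V$ *narrow* if it contains a set $X$ of at most $w$ vertices, its *hubs*, such that at most $3w^2$ edges of $H$ join $S\setminus X$ to $V\setminus S$.

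**Lemma 2.** *In time $O(nM)$ we can either conclude that $H$ is not solvable or find a merge sequence in which every part is narrow.*

*Proof.* Take the decomposition from Lemma 1. If more red than black edges leave some branch, then $H$ is not solvable. So assume that this *cut condition* is never violated. Then at most $2w$ edges of $H$ leave any branch, and at most two red edges leave a light branch.

Root $T$ and consider a node $t$. The red edges between its light child branches define a multigraph on these branches with maximum degree at most two. Its components are paths and cycles. List the light child branches component by component, following each path or cycle. Then at most two red edges join any initial segment of the list to the rest of the list. Append the heavy child branches in any order.

Process the nodes from the leaves up. When we reach $t$, each child branch is already a single part. Form one growing part by adding first the vertices of $X_t$, one at a time, and then the child branches in the listed order. At the root this produces $V$.

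Singletons and subsets of bags are narrow. Every other part $S$ consists of some bag $X_t$ and an initial segment of the list at $t$. Take $X_t$ as its hubs. An edge from $S\setminus X_t$ to $V\setminus S$ joins two different branches at $t$. At most $w\cdot2w$ such edges leave a heavy branch. The others join two light branches and are therefore red. At most two of these end in the parent branch, by the cut condition. At most two end in later child branches, by the choice of order. The total is at most $2w^2+4\le3w^2$.

Checking the cut condition and forming the lists take time $O(M)$ per edge and per node of $T$. ∎

## 4. The recurrence

A *move* in a network is one of the following operations.

- **Delete** a black edge.
- **Split off** two distinct edges $xv$ and $vy$ that are not both red. This means removing them and, if $x\ne y$, adding an edge $xy$. The new edge is red if one of the removed edges was red, and black otherwise.

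Write $A\to R$ if $R$ is obtained from $A$ by zero or more moves. A move lowers the number of edges. It never raises a degree or the number of red edges. Clearly $A\to R$ implies $A+B\to R+B$.

**Lemma 3.**

(a) *If $A\to R$ and $R$ is solvable, then $A$ is solvable.*

(b) *If $A+B$ is solvable and has at most $p$ red edges, then there is a network $R$ such that $A\to R$, the network $R+B$ is solvable, and*
$$\deg_R(v)\le\min\{p,\deg_B(v)\}\qquad\text{for all }v\in V.$$

*Proof.* (a) It suffices to undo one move. Undoing a deletion is harmless. If two black edges $xv,vy$ were split off, let the path that uses the new edge, if there is one, use $xv,vy$ instead. If $xv$ was red and $vy$ black, extend the path for the new red edge $xy$ (the trivial path if $x=y$) by the edge $yv$. We obtain edge-disjoint black walks, and these contain the required paths.

(b) Among all $R$ with $A\to R$ and $R+B$ solvable, choose one with the fewest edges. Fix a solution of $R+B$, viewed as a family of at most $p$ cycles.

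Every edge of $R$ lies on one of these cycles, since otherwise it is black and could be deleted. No two edges of $R$ are consecutive on one of the cycles, since otherwise they could be split off. This would shorten the cycle or, if it has length two, remove it together with its red edge.

So each edge of $R$ at $v$ lies on a cycle whose other edge at $v$ belongs to $B$. Distinct edges of $R$ at $v$ therefore give distinct cycles and distinct edges of $B$ at $v$. This proves both bounds. ∎

**The algorithm.** Apply Lemma 2, and reject if it finds that $H$ is not solvable. For $v\in S\subseteq V$ put
$$b_S(v)=\min\{\,p,\ \text{number of edges of }H\text{ from }v\text{ to }V\setminus S\,\}.$$
Follow the merge sequence and compute a set $\mathcal D(S)$ of networks for each part $S$. Start with $\mathcal D(\{v\})=\{\emptyset\}$. When $S_1$ and $S_2$ are merged into $S$, let $F$ consist of the edges of $H$ between $S_1$ and $S_2$, and set

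$$
\mathcal D(S)=\left\{R\ :\ \begin{array}{l}R_1+R_2+F\to R\ \text{ for some }R_1\in\mathcal D(S_1),\ R_2\in\mathcal D(S_2),\\[2pt] \deg_R(v)\le b_S(v)\ \text{ for all }v\in S\end{array}\right\}.\tag{2}
$$

Accept if and only if $\emptyset\in\mathcal D(V)$.

## 5. Proof of the Theorem

**If the algorithm accepts, then $H$ is solvable.** Let $H[S]$ consist of the edges of $H$ inside $S$. Since $H[S]=H[S_1]+H[S_2]+F$, induction gives $H[S]\to R$ for every $R\in\mathcal D(S)$. In particular, all edges of $R$ lie inside $S$. If $\emptyset\in\mathcal D(V)$, then $H\to\emptyset$, and $H$ is solvable by Lemma 3(a).

**If $H$ is solvable, then the algorithm accepts.** At any stage of the merge sequence, a *selection* is a sum of one member of $\mathcal D(S)$ for each current part $S$, together with all edges of $H$ between different parts. A selection is obtained from $H$ by moves, so it has at most $p$ red edges. We show that at every stage some selection is solvable. Initially $H$ itself is one.

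Suppose $S_1$ and $S_2$ are merged into $S$. Write a solvable selection before the merge as $A+B$, where $A=R_1+R_2+F$ consists of its edges inside $S$. For $v\in S$, the edges of $B$ at $v$ are exactly the edges of $H$ from $v$ to $V\setminus S$. The network $R$ given by Lemma 3(b) therefore belongs to $\mathcal D(S)$, and $R+B$ is a solvable selection after the merge.

The final selection is a member of $\mathcal D(V)$. It equals $\emptyset$ because $b_V=0$.

**Running time.** We evaluate (2) by breadth-first search. Start from all networks $R_1+R_2+F$, apply single moves, discard duplicates, and at the end keep the networks that satisfy the degree bounds.

We count the networks visited. Moves do not raise degrees, so each of them lies inside $S$ and satisfies
$$\deg(v)\le c(v):=b_{S_i}(v)+\deg_F(v)\qquad(v\in S_i,\ i=1,2).$$
Let $X$ consist of the at most $2w$ hubs of $S_1$ and $S_2$. Each of the two terms of $c(v)$ is at most the number of edges of $H$ at $v$ that leave $S_i$. Narrowness therefore gives
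$$\sum_{v\in S\setminus X}c(v)\le12w^2 .$$
Also, $F$ has at most $2w^2$ edges between hubs and at most $6w^2$ other edges. Hence $c(v)\le p+8w^2$ for every $v$.

A visited network is thus determined by:

- the black and red multiplicities of the pairs inside $X$, which are at most $4w^2$ numbers between $0$ and $p+8w^2$;
- a list of at most $12w^2$ further coloured edges, with ends in the fixed set of at most $2w+12w^2$ vertices where $c>0$.

So the number of visited networks is at most
$$(p+8w^2+1)^{4w^2}\cdot w^{O(w^2)}=(wp)^{O(w^2)}.$$
This also bounds the number of starting pairs $(R_1,R_2)$, since distinct pairs give distinct networks. Each network has $O(wp+w^2)$ edges and so admits $(wp)^{O(1)}$ moves. Finding $F$ and $b_S$ takes time $O(M)$. Each of the $n-1$ merges therefore takes time $O(M)+(wp)^{O(w^2)}$.

Adding the time for Section 2 and Lemmas 1 and 2, and using $w\le3k$ and $M=wn+p$, the total is
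$$k^{O(k^2)}n^2+O(nM)+(wp)^{O(w^2)}n\;=\;k^{O(k^2)}n^2+(kp)^{O(k^2)}n .\qquad∎$$

## 6. Remarks

Neither remark is needed for the proof.

**Finding the paths.** Storing a predecessor for each visited network yields a sequence of moves from $H$ to $\emptyset$. Undoing these moves as in Lemma 3(a) produces the paths.

**Relation to the augmented graph.** A matching of $H$ across the boundary of a narrow set has at most $w+3w^2$ edges. So the merge sequence of Lemma 2 shows that $H$ has maximum matching width at most $w+3w^2$. Vatshelle [8] proved that treewidth is less than three times maximum matching width. Hence the augmented graph of every solvable instance has treewidth $O(k^2)$. Although the Theorem places no restriction on $P$, the cut condition forces every solvable instance into the class studied in [10].
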